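# Exact Finite Size Corrections and Sound Echoes in Current Correlation Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the finite size effects in the energy current correlation function (CCF) of one-dimensional hard-point gases. For the diatomic gas we recover the infinite-volume CCF from a single microcanonical ring of $N$ particles, for times up to $N/\ln N$, with an error smaller than any power of $N$. The formula shows that the ring underestimates the Green-Kubo integral by an explicit amount, well before any sound modes collide. We then show that, if the infinite-volume CCF decays at all, every long-wavelength mode recurs after one sound period. The difference between the two usual definitions of the current then produces a comb of echoes of explicit weight. Finally, we prove the required decay for gases with heavy-tailed masses of finite mean. Their time-averaged heat CCF is $O(t^{-\gamma})$ up to logarithms, with $\gamma$ as large as $2/3$. The dynamics is deterministic throughout.

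*Introduction.—* Transport coefficients are determined by the CCFs of an infinite system, but a simulation can only follow a finite one. The difference matters most in one-dimensional momentum conserving systems, where the quantity of interest is the exponent of a slowly decaying tail. For the hard-point gas with alternating masses, hydrodynamic theory predicts that the energy CCF decays as $t^{-2/3}$ [2,3].

Chen, Zhang, Wang and Zhao [1] studied numerically two effects that survive periodic boundary conditions. The CCF falls off faster on a smaller ring, and in the gas it oscillates with period $L/c$, where $L$ is the length and $c$ the sound speed. They attributed the first effect to collisions of sound modes and the second to a recurrence of the state in ensemble average. They proposed fitting the CCF only for $t<L/2c$.

Finite size effects in current spectra have since been studied phenomenologically [4]. The ensemble corrections of Lebowitz, Percus and Verlet [5] have been used to obtain the leading constant shift of a total CCF, and the $1/N$ shift of local correlations [6,7]. On the rigorous side, Doyon derived linearized Euler equations for spin chains on the space of all conserved charges, without identifying that space [8]. He also obtained lower bounds on transport under clustering assumptions [9]. Euler equations are known for the disordered harmonic chain [10]. To our knowledge, there is no controlled formula for the finite size error of the total CCF at times growing with $N$. Nor do we know of a power-law upper bound on the CCF of a noiseless, interacting, momentum conserving gas.

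We will first obtain such a formula for the gas of Ref. [1]. Then we will derive the recurrence and its echoes from the single assumption that the CCF decays in time average. Finally, we will prove this assumption, with a rate, for a class of masses that includes the diatomic gas with arbitrarily dilute impurities.

*Models and CCFs.—* An even number $N$ of point particles move on a ring of length $L$ and collide elastically. Particle $j$ has mass $m_j$, position $x_j$ (with $x_{j+N}=x_j+L$), velocity $v_j$, momentum $p_j$, energy $e_j$ and gap $r_j=x_j-x_{j-1}$.

The masses are independent, are at least 1, and have finite mean. Their law depends only on the parity of $j$. The *diatomic gas* is the case in which they are not random. We write $\mathsf E$ for the average over masses, and
$$\mathcal M=\sum_j m_j,\qquad \bar m=\tfrac12\mathsf E(m_0+m_1),\qquad c=\sqrt{3/\bar m}.$$

We use two ensembles at fixed masses.

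- In the *product ensemble* $\langle\cdot\rangle$, the gaps are exponential with mean 1, the velocities are centered Gaussians of variance $1/m_j$, and all are independent. Its $L^\nu$ norm is $\|\cdot\|_\nu$.
- In the *microcanonical ensemble* $\langle\cdot\rangle_{\rm mc}$, which is that of Ref. [1] up to the unit of energy, $L=N$, the momentum is zero and the energy is $N/2$.

The dynamics is a billiard flow. It is defined almost everywhere and preserves both ensembles [11].

The two ensembles are related by scaling. For a product configuration $\omega$, let $u=\sum_jp_j/\mathcal M$, $U=\frac12\sum_jm_j(v_j-u)^2$ and $y=2U/N$. Define $\omega^\circ$ by
$$r_j^\circ=Nr_j/L,\qquad v_j^\circ=(v_j-u)/\sqrt y .$$
Then $\omega^\circ$ is microcanonical, and $\omega^\circ,u,U,L$ are independent. The variable $u$ is Gaussian with variance $1/\mathcal M$, while $U$ and $L$ are gamma variables of shapes $(N-1)/2$ and $N$. The collision rule is Galilean invariant and homogeneous, so
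$$\omega(t)^\circ=\omega^\circ(Zt),\qquad Z=\sqrt y\,N/L. \tag{1}$$

The energy current of Ref. [1] is $J=\sum_je_jv_j$. The corresponding heat current is $q=\sum_jq_j$, with $q_j=(e_j-\frac32)v_j$. Transport can also be measured from one particle to the next. Let $A_j(t)$ be the energy passed from $j$ to $j+1$ during $[0,t]$, and put
$$Q_j(t)=A_j(t)-x_j(t)+x_j(0),\qquad h_j=e_j+r_j-\tfrac32 .$$
Then
$$h_j(t)-h_j(0)=Q_{j-1}(t)-Q_j(t). \tag{2}$$

Below, $a$ denotes a small positive constant whose value may change. The symbol $\lesssim$ hides constants independent of $N$, of time and of the realization of the masses. We need a light cone estimate, of a kind familiar for lattices [12].

**Lemma 1.** *Couple two rings of at least $2n+1$ particles, each in the product ensemble, so that $(m_j,r_j,v_j)$ agree for $|j|\le n$. Then the histories $x_0(s)-x_0(0)$, $0\le s\le t$, agree except with probability*
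$$\delta_n(t)\lesssim n^2\big(e^{-an^2/t^2}+e^{-an}\big). \tag{3}$$

*Proof.* We may assume $t\le n$. Put $x_0(0)=0$ and $w=n/5t$. Suppose that $x_n(0)>n/2$ and $x_{-n}(0)<-n/2$, and that in neither ring does a particle with $|j|\le n$ exceed speed $w$ before time $t$.

The shrinking interval $|x|<n/2-ws$ then contains only particles with $|j|<n$, and no particle can enter it. By induction on the collisions, the motion inside is the same in both rings. Particle 0 stays inside.

The condition on positions fails with probability $\lesssim e^{-an}$. A gap has density 1 at zero. By stationarity, the mean number of $(j,j+1)$ collisions that produce a speed above $w$ is therefore
$$t\,\big\langle (v_{j+1}-v_j)_+\mathbf 1_{\max(|v_j|,|v_{j+1}|)>w}\big\rangle\lesssim t\,e^{-w^2/4}.$$
Summing over $j$ and including the initial speeds gives (3). ∎

Let $f_j$ be $e_jv_j$ or $q_j$. It has mean zero and uniformly bounded moments. If $i$ and $j$ are at distance $d\ge2$, resampling $(r_i,v_i)$ and applying Hölder's inequality gives
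$$|\langle f_j(t)f_i(0)\rangle|\lesssim\delta_{d-1}(t)^{1/2}. \tag{4}$$
To compare the ring with any larger one, use (4) for $d>N/4$ and Lemma 1 with $n=\lfloor N/4\rfloor$ for the other terms. It follows that the limits
$$C(t)=\lim_{N\to\infty}\frac{\langle J(t)J(0)\rangle}N-\frac9{4\bar m}\quad\text{(diatomic gas)},\qquad C^q(t)=\lim_{N\to\infty}\frac{\mathsf E\langle q(t)q(0)\rangle}N$$
exist, and that the error at finite $N$ is of order
$$\epsilon_N(t)=N^2\big(e^{-aN^2/t^2}+e^{-aN}\big). \tag{5}$$
The constant $9/4\bar m$ is the contribution of the total momentum. Thus $C$ is the CCF of $J-\frac{3}{2\bar m}\sum_jp_j$.

Put $\sigma^2(t)=\int_0^t\!\int_0^tC^q(s-s')\,ds\,ds'$. We say that *the CCF decays* if
$$\sigma^2(t)/t^2\to0 . \tag{D}$$
In the diatomic gas, $J-\frac3{2\bar m}\sum_jp_j-q$ is a multiple of $\frac d{dt}\sum_{j\ {\rm even}}r_j$, and this sum has variance $N/2$. Hence (D) is equivalent there to the same condition on $C$. In particular it holds if $C(t)\to0$.

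*Faster decay in smaller systems.—* For the diatomic gas, a simulation measures $C_N(t)=N^{-1}\langle J(t)J(0)\rangle_{\rm mc}$. Define the Green-Kubo integrals with cutoff time $1/\lambda$ by
$$\kappa_N(\lambda)=\int_0^\infty e^{-\lambda t}C_N(t)\,dt,\qquad \kappa(\lambda)=\int_0^\infty e^{-\lambda t}C(t)\,dt .$$

**Theorem 1.** *For every mass ratio and all $t\ge0$,*
$$C(t)=\big\langle y^3\,C_N(Zt)\big\rangle+b_N+O(\epsilon_N(t)),\qquad b_N=\frac{9}{2\bar mN}-\frac{3}{\bar mN^2}. \tag{6}$$
*The average is over the two gamma variables in (1). Moreover, for every $\nu>0$, all sufficiently large $N$ and all $\lambda\ge(\ln N)^2/N$,*
$$-N^{-\nu}\le\kappa(\lambda)-\kappa_N(\lambda)-\frac{b_N}\lambda\le\frac{4\kappa_N(\lambda)}N+N^{-\nu}. \tag{7}$$

*Proof.* Expanding the cubes of the velocities gives
$$J(\omega)=y^{3/2}J(\omega^\circ)+3uU+\tfrac12\mathcal Mu^3 .$$
The last two terms are conserved and independent of $J(\omega^\circ)$, which has mean zero. By (1),
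$$\frac{\langle J(t)J(0)\rangle}N=\langle y^3C_N(Zt)\rangle+\frac{9\langle U^2\rangle+9\langle U\rangle+15/4}{N\mathcal M}.$$
Insert $\langle U\rangle=(N-1)/2$, $\langle U^2\rangle=(N^2-1)/4$ and $\mathcal M=N\bar m$. The last fraction becomes $9/4\bar m+b_N$, and (5) gives (6).

By Bochner's theorem, $C_N(t)=\int\cos(\Omega t)\,\mu_N(d\Omega)$ with $\mu_N\ge0$. Put $\zeta=Z^2-1$ and $\theta=\Omega^2/(\lambda^2+\Omega^2)\in[0,1]$. The Laplace transform of the first term on the right of (6) is
$$\int\Big\langle\frac{y^3}{1+\theta\zeta}\Big\rangle\frac{\lambda}{\lambda^2+\Omega^2}\,\mu_N(d\Omega).$$
Up to errors $O(N^{-2})$, the gamma moments are
$$\langle y^3\rangle=1+\frac3N,\qquad\langle y^3\zeta\rangle=\frac8N,\qquad\langle y^3\zeta^2\rangle=\frac6N .$$
Since $1+\theta\zeta\ge\min(1,Z^2)$, expansion to second order gives, uniformly in $\theta$,
$$\Big\langle\frac{y^3}{1+\theta\zeta}\Big\rangle=1+\frac{3-8\theta+6\theta^2}N+O(N^{-3/2}).$$
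The quadratic lies between $1/3$ and $3$. For large $N$ the transform therefore lies between $\kappa_N$ and $(1+4/N)\kappa_N$. Finally,
$$\int_0^\infty e^{-\lambda t}\epsilon_N(t)\,dt\lesssim\frac{N^2}\lambda\big(e^{-a(\lambda N)^{2/3}}+e^{-aN}\big),$$
which is smaller than any power of $N$ in the stated range. ∎

Equation (7) shows, with no assumption on the dynamics, that a finite ring has a smaller Green-Kubo integral than the infinite gas. If (D) holds, then $\lambda\kappa(\lambda)\to0$, and the deficit is $(1+o(1))\,b_N/\lambda$ as $\lambda\to0$ in this range. The deficit is produced by fixing the momentum, energy and length. It is present at times far below $L/2c$, so restricting a fit to $t<L/2c$ does not remove it.

Equation (6) does remove it. One averages the measured function over two known distributions and adds a known constant. For $t\le N/\ln N$, the remaining error is smaller than any power of $N$.

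At temperature $T$ the offset is multiplied by $T^3$. For the parameters of Ref. [1], $\bar m=2$ and $T=2$, it is about $18/N$. Heuristically, a negative offset makes a fitted exponent too large, by an amount of order $t^\gamma/N$ for a tail $t^{-\gamma}$. This is the direction of the drift in Table I of Ref. [1].

*Recurrence and oscillations.—* We now turn to times of order $N$. Define the displacements $\xi_j=x_j-jL/N-X$, with $X$ chosen so that $\sum_j\xi_j=0$. Put
$$\Psi=\sum_j(e_j-\tfrac12)\xi_j,\qquad\bar v=N^{-1}\sum_jv_j .$$
Between collisions, $\dot\xi_j=v_j-\bar v$. At a $(j,j+1)$ collision, $\xi_{j+1}-\xi_j=-L/N$, so $\Psi$ jumps by $-L/N$ times the energy transferred. Hence
$$q=\dot\Psi+\frac LN\sum_j\dot Q_j+\bar v\sum_jh_j . \tag{8}$$
In the microcanonical ensemble this reads $q-\sum_j\dot Q_j=\dot\Psi$. Thus $\dot\Psi$ is exactly the difference between the heat current through fixed points and that between labeled particles. The distinction between these currents is discussed in Ref. [13], and the freedom to add a total derivative in Ref. [14].

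For an integer $n\ne0$ let $k=2\pi n$ and $\hat f=\hat f_n=N^{-1/2}\sum_je^{-ikj/N}f_j$. Let $g_j=2e_j-r_j$ be the linearized pressure, and put
$$\Phi(x)=\sum_{n\ne0}\frac{\cos2\pi nx}{(2\pi n)^2}.$$

**Theorem 2.** *Assume (D), and fix $\tau\ge0$ and $n\neq0$. In either ensemble, as $N\to\infty$,*
$$\hat h(N\tau)-\hat h(0)\to0,\qquad(\hat g\pm c\hat p)(N\tau)-e^{\mp ikc\tau}(\hat g\pm c\hat p)(0)\to0 \tag{9}$$
*in every $L^\nu$ with $\nu<\infty$. Moreover,*
$$\frac{\langle\Psi(N\tau)\Psi(0)\rangle}{N^2}\to\frac{\Phi(c\tau)}2,\qquad\frac{\sum_j\langle\xi_j(N\tau)\xi_j(0)\rangle}{N^2}\to\frac1{18}+\frac{\Phi(c\tau)}3 . \tag{10}$$
*For random masses, these limits hold in probability with respect to the masses.*

*Proof.* We begin in the product ensemble. Write $F\simeq F'$ if $\|F-F'\|_\nu\to0$ for every finite $\nu$. For functions of the configuration, such a relation holds uniformly in time by stationarity.

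*(i) Continuous fields.* Let $\varphi(z)=e^{-ikz}$, and introduce the coordinates
$$z_j=\frac jN+\frac{\xi_j}L=\frac{x_j-X}L,\qquad\bar z_j=\frac{m_1+\dots+m_j}{\mathcal M}.$$
By the strong law of large numbers, $\mathcal M/N\to\bar m$ and $\max_j|\bar z_j-j/N|\to0$. By the maximal inequality for sums of independent variables, $\max_j|\xi_j|/L=O(N^{-1/2})$ in every $L^\nu$.

Taylor expansion and the identity $\hat r=(1-e^{-ik/N})\hat\xi$ give
$$N^{-1/2}\sum_j\varphi(z_j)\simeq-\hat r .$$
The velocities are independent of the gaps. Therefore $N^{-1/2}\sum_j\varphi(z_j)f_j\simeq\hat f$ for each of the centered variables $f_j=p_j,\ e_j-\frac12,\ q_j$. Consequently
$$\begin{aligned}\mathcal R&=N^{-1/2}\textstyle\sum_j\varphi(\bar z_{j-1})(r_j-1)\simeq\hat r,\\ \mathcal P&=N^{-1/2}\textstyle\sum_j\varphi(z_j)p_j\simeq\hat p,\\ \mathcal H&=N^{-1/2}\textstyle\sum_j\varphi(z_j)(e_j-\tfrac32)\simeq\hat h .\end{aligned}$$

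These three fields are continuous in time, because colliding particles have the same $\varphi(z_j)$. Differentiate them using $\dot z_j=(v_j-\bar v)/L$ and $\|\bar v\|_\nu=O(N^{-1/2})$. For $\mathcal R$, sum by parts and use $\bar z_j-\bar z_{j-1}=m_j/\mathcal M$. The same replacements give
$$N\dot{\mathcal R}\simeq\frac{ik}{\bar m}\hat p,\qquad N\dot{\mathcal P}\simeq-ik\hat g,\qquad N\dot{\mathcal H}\simeq-ik\hat q . \tag{11}$$

*(ii) The heat mode.* Fix $s>0$ and cut the time interval into pieces of length $s$. By stationarity and (11),
$$\sup_{\tau'\le\tau}\|\hat h(N\tau')-\hat h(0)\|_2\le|k|\tau\Big\|\frac1s\int_0^s\hat q\,dt\Big\|_2+o(1).$$
By (4), the phases in $\hat q$ change its correlation on $[0,s]$ by $O(1/N)$. The $\mathsf E$-average of the squared norm on the right therefore tends to $\sigma^2(s)/s^2$. Letting $s\to\infty$ and using (D) proves the first part of (9) in $L^2$, uniformly for bounded $\tau$. All moments of $\hat h$ are bounded, so it holds in every $L^\nu$.

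*(iii) The sound modes.* Put $\mathcal S_\pm(t)=2\mathcal H(0)-3\mathcal R(t)\pm c\mathcal P(t)$. Since $\hat g=2\hat h-3\hat r$, step (ii) gives $\mathcal S_\pm\simeq\hat g\pm c\hat p$, uniformly for $t\le N\tau$. Equation (11) and $c^2=3/\bar m$ then give $N\dot{\mathcal S}_\pm\simeq\mp ikc\,\mathcal S_\pm$. Integration proves the second part of (9).

*(iv) The correlations.* Parseval's identity gives
$$\Psi=\sum_{n\ne0\ {\rm mod}\ N}\frac{\hat e_{-n}\hat r_n}{1-e^{-2\pi in/N}}.$$
The terms are orthogonal, and those with $n_0<|n|\le N/2$ contribute $\lesssim N^2/n_0$ to the variance. In the remaining terms substitute $\hat e=(\hat h+\hat g)/3$ and $\hat r=(2\hat h-\hat g)/3$. The products $\hat h_{-n}\hat h_n$ and $\hat g_{-n}\hat g_n$ cancel between $n$ and $-n$, leaving
$$\frac\Psi N=\frac13\sum_{0<|n|\le n_0}\frac{\hat g_{-n}\hat h_n}{2\pi in}+O(n_0^{-1/2})+o(1)\quad\text{in }L^2 .$$

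By (9), $\hat h$ is constant and $\hat g(N\tau)\simeq\hat g(0)\cos kc\tau-ic\,\hat p(0)\sin kc\tau$. The term containing $\hat p$ does not contribute to the correlation, since it is odd under $v\to-v$. The variables $g_j$ and $h_j$ are uncorrelated, with variances $3$ and $3/2$. Fourth cumulants of the Fourier modes are $O(1/N)$. Each $n$ thus contributes $\frac19\cdot3\cdot\frac32\,\cos(kc\tau)/k^2$. Letting $n_0\to\infty$ proves the first limit in (10).

The second limit follows in the same way from $\langle\hat r_n(N\tau)\hat r_{-n}(0)\rangle\to(2+\cos kc\tau)/3$ and $\Phi(0)=1/12$.

*(v) The microcanonical ensemble.* The quantities $u$, $y-1$ and $L/N-1$ are $O(N^{-1/2})$, and $\sum_j\varphi(j/N)m_j=o(N)$. Hence $\hat r,\hat p,\hat e$ change by $o(1)$ under $\omega\mapsto\omega^\circ$. So does $\Psi/N$, because
$$\Psi(\omega^\circ)=\frac N{Ly}\Big[\Psi-u\sum_jp_j\xi_j+\frac{u^2}2\sum_jm_j\xi_j\Big],$$
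and the last two terms in the bracket are $O(\sqrt N)$. Also $\xi_j^\circ=N\xi_j/L$.

By (1), it remains to replace the time $N\tau$ by $N\tau/Z$. The shift $D=N\tau(Z^{-1}-1)$ is $O(\sqrt N)$ and depends only on conserved quantities. Evolving for any multiple of $D$, or of $N/Z$, therefore preserves the product measure. For $F=\mathcal R,\mathcal P,\mathcal H$, equation (11) gives
$$\|F(N\tau+D)-F(N\tau)\|_\nu\le\|D\|_{2\nu}\|\dot F\|_{2\nu}=O(N^{-1/2}).$$
The bounds on the modes $|n|>n_0$ are static and are unaffected by the shift. ∎

At $t=N/c$, equation (9) says that each long-wavelength mode of $r$, $p$ and $e$ returns to its own initial value. The recurrence thus occurs along typical trajectories, and not only in ensemble average. The counterpropagating long waves keep their amplitudes through any fixed number of collisions.

Now differentiate (10) twice in the sense of distributions, using $-\Phi''(x)=\sum_l\delta(x-l)-1$. We obtain
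$$\langle\dot\Psi(N\tau)\dot\Psi(0)\rangle_{\rm mc}\to\frac{c^2}2\Big[\sum_{l\in\mathbb Z}\delta(c\tau-l)-1\Big]. \tag{12}$$
The CCF per particle of $\dot\Psi$ therefore consists of echoes at the times $lL/c$, each of area $c/2$, on a constant background $-c^2/2N$. The autocorrelation of $v_j-\bar v$, summed over $j$, converges to the same comb with prefactor $c^2/3$. This offers an explanation of the resemblance between the state correlation and the CCF reported in Ref. [1].

Step (iv) identifies the echo as the product of a sound mode and a heat mode. These meet once every $L/c$, whereas two sound modes meet every $L/2c$. The term $\dot\Psi$ is absent when the current is measured between labeled particles, as it is for the Fermi-Pasta-Ulam-$\beta$ (FPU-$\beta$) chain in Ref. [1], where no oscillations were seen.

*Bounding decay rates of CCFs.—* Condition (D) cannot be dropped. For equal masses $C$ is a positive constant, and the density modes dephase as in a free gas. We now prove (D), with a rate, when the mass distribution has a heavy tail.

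**Theorem 3.** *Suppose that, for at least one parity of $j$ and some $1\le\alpha<2$,*
$${\rm Prob}(m_j\ge M)\ge aM^{-\alpha}(\ln M)^{-2}\quad\text{for all large }M .$$
*Then, for large $t$,*
$$\frac{\sigma^2(t)}{t^2}=\frac2t\int_0^t\Big(1-\frac st\Big)C^q(s)\,ds\lesssim t^{-\gamma}(\ln t)^8,\qquad\gamma=\frac{2(2-\alpha)}{2+\alpha}. \tag{13}$$
*In particular, the conclusions of Theorem 2 hold for these gases.*

The case $\alpha=1$ is compatible with a finite mean mass and gives $\gamma=2/3$. An example is the diatomic gas in which each mass is replaced, with any fixed positive probability, by an impurity with such a tail.

The proof uses rare sites as bottlenecks, as in Ref. [15]. Here they are heavy particles, which act as adiabatic pistons [16]. By the strong law, we can fix $K\ge1$ such that, with probability at least $1/2$, the inequality
$$\sum_{1\le|i|\le n}m_{j+i}\le Kn \tag{14}$$
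holds for all $n$. Call $j$ an *$M$-piston* if $m_j\ge M$ and (14) holds for $n\le2M$. We take $M$ large and $N>4M+1$.

**Lemma 2.** *If $j$ is an $M$-piston, then $\|Q_j(t)\|_4\lesssim\ln M$ for $1\le t\le M$.*

*Proof.* Take $j=0$. Let $I_i(t)$ be the momentum passed from $i$ to $i+1$ during $[0,t]$. It is nondecreasing. Put $B_i(t)=I_i(t)-t$. We first show that
$$\|B_0(s)\|_8+\|B_{-1}(s)\|_8\lesssim\sqrt s,\qquad\tfrac12\le s\le M. \tag{15}$$

Let $n=\lceil s\rceil+20$, $\Lambda=x_n-x_0$, $w_i=(x_n-x_i)/\Lambda$ and $F=\sum_{i=1}^{n-1}w_ip_i$. The function $F$ jumps only at $(0,1)$ collisions, where it has the same jump as $I_0$. Differentiating between collisions gives
$$I_0(s)=F(s)-F(0)+\int_0^s\Pi\,dt,\qquad\Pi=\frac1\Lambda\sum_{i=1}^{n-1}p_i\big[v_i-w_iv_0-(1-w_i)v_n\big].$$
Given the gaps, $\sum_iw_ip_i$ and $\sum_i(1-w_i)p_i$ are Gaussian with variance at most $Kn$. Also $\|\sum_{i=1}^{n-1}2e_i-\Lambda\|_{16}\lesssim\sqrt n$ and $\|\Lambda^{-1}\|_{16}\lesssim1/n$. Hence $\|F\|_8\lesssim\sqrt n$ and $\|\Pi-1\|_8\lesssim n^{-1/2}$. This proves (15) for $B_0$, and reflection proves it for $B_{-1}$. By stationarity it holds for increments over any interval of length $s$.

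In a collision, the energy lost by particle 0 is the momentum transferred times the mean of its velocities before and after. With this convention for $v_0$ at collisions,
$$Q_0(t)=\int_0^tv_0\,dB_0,\qquad v_0(s)-v_0(0)=\frac{B_{-1}(s)-B_0(s)}{m_0}.$$

We estimate the integral by Young's dyadic method [17]. Let $S_l$ be its left-endpoint Riemann sum over $2^l$ equal intervals. Stop at the level $l_*$ where their length lies in $[\frac12,1)$. Since $\|v_0\|_8\lesssim M^{-1/2}$, we have $\|S_0\|_4\lesssim\sqrt{t/M}\le1$.

The difference $S_{l+1}-S_l$ is a sum of $2^l$ products of an increment of $v_0$ and an increment of $B_0$. By (15), each product has $L^4$ norm $\lesssim t2^{-l}/M$. Thus each level contributes $\lesssim t/M\le1$, and there are $O(\ln M)$ levels.

On an interval of the last level, write $\Delta I_i$ for the increment of $I_i$. There $v_0$ varies by at most $(\Delta I_{-1}+\Delta I_0)/M$, and $B_0$ has total variation at most $\Delta I_0+1$. Summing over the at most $2t$ intervals gives $\|Q_0(t)-S_{l_*}\|_4\lesssim t/M\le1$. ∎

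*Proof of Theorem 3.* Choose
$$M=t^{2/(2+\alpha)},\qquad\ell=\lceil M^\alpha(\ln t)^4\rceil,$$
and let $N$ be an even integer nearest to $t^{4/3}$. By (5), computing $\sigma^2(t)$ on this ring causes an error smaller than any power of $t$. Divide the ring into blocks $b$ of $n_b\in[\ell,2\ell]$ sites.

*(i) Every block contains a piston.* Put $\rho=M^{-\alpha}(\ln M)^{-2}$. A site of the heavy parity is an $M$-piston with probability at least $a\rho$. By (14), two pistons are at distance at least $M/K$. In an interval of $\lfloor M/K\rfloor$ sites these events are therefore disjoint, and the interval contains a piston with probability at least $aM\rho$.

Intervals more than $4M$ apart are independent. Hence a block has no piston with probability at most $e^{-a\rho\ell}\le e^{-a(\ln t)^2}$. Except on a set of masses whose probability is smaller than any power of $t$, we can thus choose a piston $j_b$ in every block. Fix such masses.

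*(ii) Moving the current to the pistons.* Summing (2) between $j$ and $j_b$ gives
$$\sum_jQ_j(t)=\sum_bn_bQ_{j_b}(t)+G(t)-G(0),\qquad G=\sum_jd_jh_j,$$
where the coefficients depend only on the masses and satisfy $|d_j|\le2\ell$. Thus $\|G\|_2\lesssim\ell\sqrt N$.

*(iii) Summing over pistons.* Let $1\le s\le M$. By time reversal, $\langle Q_j(s)\rangle=0$. Pistons in nonadjacent blocks have disjoint windows of radius $\lfloor\ell/2\rfloor$. Resample the gaps and velocities outside each of two such windows independently. This produces independent copies of the two variables $Q_{j_b}(s)$.

Each $Q_j(s)$ is determined by the history of particle $j$. By Lemmas 1 and 2, their covariance is therefore $\lesssim\delta_{\lfloor\ell/2\rfloor}(s)^{1/2}(\ln M)^2$. This is smaller than any power of $t$, because $\ell/M\ge(\ln t)^4$. Consequently
$$\Big\|\sum_bn_bQ_{j_b}(s)\Big\|_2\lesssim\sqrt{N\ell}\,\ln t .$$
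Cutting $[0,t]$ into $\lceil t/M\rceil$ equal intervals multiplies this bound by $O(t/M)$.

*(iv) Conclusion.* Integrate (8), using $\|\Psi\|_2\lesssim N$ and $\|\bar v\sum_jh_j\|_2\lesssim1$. The exceptional masses and the event $L>2N$ contribute negligibly, since $\|\int_0^tq\,ds\|_4\lesssim t\sqrt N$ for all masses. We obtain
$$\sigma(t)\lesssim\sqrt N+\frac t{\sqrt N}+\ell+\frac tM\sqrt\ell\,\ln t\lesssim t^{2\alpha/(2+\alpha)}(\ln t)^4 .$$
This is (13). ∎

*Summary and Discussions.—* For the diatomic gas, Theorem 1 determines the finite size error of the CCF up to times $N/\ln N$ and gives a way to remove it. Theorem 2 derives the recurrence from decay of the CCF, and isolates a component of the current that oscillates with period $L/c$ and a known weight. Theorem 3 proves a power-law decay, and hence the recurrence and the echoes, for deterministic gases with heavy-tailed masses.

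A negative offset also occurs in the FPU-$\beta$ chain. Take its canonical ensemble with unit masses, zero pressure and temperature $T$. There $J=J^\circ+uS$, where $J^\circ$ is the current in the center-of-mass frame and $S=-\sum_jV'(r_j)$. The velocity $u$ is independent of the internal motion and has variance $T/N$. Setting the momentum to zero therefore lowers the CCF per particle by exactly $T\langle S(t)S(0)\rangle/N^2$, at every time. Mazur's inequality [18], applied to the conserved total stretch, shows that the time average of this shift is at least $T^3/(N\langle r_j^2\rangle)$. We have not treated the energy and length constraints for this chain.

Three questions remain open here. First, we have not proved (D) for the pure diatomic gas, although its predicted $t^{-2/3}$ tail would imply it. Second, we do not control the cross correlation between $\dot\Psi$ and $\sum_j\dot Q_j$, so (12) describes one component of the measured current and not all of $C_N$ at times of order $N$. Third, (13) is an upper bound that we do not expect to be sharp. Its value $2/3$ at $\alpha=1$ comes from the pistons and does not establish the hydrodynamic exponent of the pure gas.
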